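\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[width=160mm,height=230mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eop}{\hfill\rule{7pt}{7pt}\par\bigskip}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\eop}
\newenvironment{proofof}[1]{\bigskip\noindent{\bf Proof of #1.}\ }{\eop}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\np}{\operatorname{np}}

\title{Archdeacon's Conjecture holds within linear distance\\ of every h-convex drawing of $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Archdeacon conjectured that every rotation scheme of $K_n$, whether or not it comes from a drawing, induces at least $H(n)$ nonplanar $K_4$'s, where $H(n)$ is Hill's number. We prove this exact bound for every scheme obtained from an h-convex drawing, such as a rectilinear or spherical one, by transpositions that move each entry of each rotation at most $\varepsilon n$ times. Here $\varepsilon>0$ is an absolute constant, and such a scheme can induce $\Omega(n^4)$ $K_4$'s that have no good drawing. Salazar recently obtained the bound $H(n)$ for all schemes by counting each of these $K_4$'s three times. Close to a balanced drawing, we show that it is enough to give each the weight $\frac12+o(1)$, and that $\frac12$ is best possible. The full conjecture remains open.
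\end{abstract}

\section{Introduction}\label{sec:intro}

Our goal is the following case of a conjecture of Dan Archdeacon. As usual,
\[
H(n)=\frac14\Big\lfloor\frac n2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor\Big\lfloor\frac{n-2}2\Big\rfloor\Big\lfloor\frac{n-3}2\Big\rfloor ;
\]
the other terms are explained below.

\begin{theorem}\label{th:main}
There is an $\varepsilon>0$ with the following property. Let $D$ be an h-convex drawing of $K_n$ and let $\Pi$ be an $m$-perturbation of $D$, with $m\le\varepsilon n$. Then $\Pi$ induces at least $H(n)$ nonplanar $K_4$'s. If it induces exactly $H(n)$, then every $K_4$ it induces is realizable.
\end{theorem}

For large $n$, the proof allows $\varepsilon=1/25000$. We have not tried to optimize the constants.

Drawings are in the sphere. A drawing is {\em good\/} if adjacent edges do not cross, no pair of edges crosses twice, and no point is interior to three edges. A {\em rotation scheme\/} $\Pi$ of $K_n$ assigns to each vertex a cyclic order of the other vertices. A drawing provides one by listing the edges clockwise around each vertex.

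The scheme that $\Pi$ induces on a {\em quad\/}, that is, a set of four vertices, is of one of three kinds:
\begin{itemize}
\item {\em planar\/}, if it comes from a drawing of $K_4$ with no crossing;
\item {\em crossing\/}, if it comes from a good drawing of $K_4$ with one crossing; and
\item {\em non-realizable\/}, if it comes from no good drawing.
\end{itemize}
Let $\crs(\Pi)$ and $\nr(\Pi)$ count the quads of the last two kinds, and set $\np(\Pi)=\crs(\Pi)+\nr(\Pi)$. Archdeacon's Conjecture, which is preserved in the paper of Arroyo, McQuillan, Richter, and Salazar on Gioan's Theorem \cite{gioan}, is that $\np(\Pi)\ge H(n)$ for every $\Pi$. For the schemes of good drawings, this is the Harary--Hill Conjecture.

The Harary--Hill Conjecture was recently proved by OpenAI \cite{openai}. Salazar \cite{salazar} adapted the proof to show that every rotation scheme satisfies
\begin{equation}\label{eq:salazar}
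\crs(\Pi)+3\nr(\Pi)\ge H(n).
\end{equation}
This settles Archdeacon's Conjecture when $\nr(\Pi)=0$. Chikkatur and Zeng \cite{cz} verified the conjecture for $n\le10$ and for schemes that can be dismantled by deleting antipodal pairs of vertices. They also proved $\np(\Pi)\ge(8/9-o(1))H(n)$ in general. None of these results excludes the possibility that a counterexample is obtained by slightly disturbing the rotations of an optimal drawing.

Archdeacon tested his conjecture by making just such disturbances. A {\em swap at $a$\/} exchanges two vertices that are consecutive in the rotation at $a$. An {\em $m$-perturbation\/} of a drawing $D$ is a scheme obtained from that of $D$ by a sequence of swaps in which, for all vertices $a$ and $c$, at most $m$ of the swaps at $a$ involve $c$. For example, we may divide every rotation into blocks of at most $m+1$ consecutive vertices and reorder all the blocks arbitrarily. The result is in general far from being realizable: we show in Section \ref{sec:sharp} that it can have $\Omega(mn^3)$ non-realizable quads.

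The h-convex drawings were introduced in \cite{convex}. Let $D$ be a good drawing of $K_n$. A {\em side\/} of a 3-cycle $T$ is one of the two closed discs bounded by $D[T]$. A side is {\em convex\/} if it contains every edge that has both its ends in that side. The drawing is {\em h-convex\/} if a convex side $\Delta_T$ can be chosen for each $T$ so that $D[T']\subseteq\Delta_T$ implies $\Delta_{T'}\subseteq\Delta_T$. Rectilinear and pseudolinear drawings are h-convex, as are {\em spherical\/} drawings, whose edges are shortest geodesics. Arroyo, Richter, and Sunohara \cite{ars} proved that the h-convex drawings are precisely the pseudospherical ones.

We regard the sides $\Delta_T$ as part of an h-convex drawing. Put $\chi(a,b,c)=1$ if $\Delta_{abc}$ is on the right as we travel from $a$ to $b$ to $c$, and $\chi(a,b,c)=-1$ otherwise. The drawing has {\em depth at least $h$\/} if, for each edge $cd$, each of the values $1$ and $-1$ is taken by $\chi(c,d,b)$ for at least $h$ vertices $b$. In a spherical drawing, this says that each great circle through two vertices has at least $h$ vertices on either side. For deep drawings we prove more than Archdeacon's Conjecture asks.

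\begin{theorem}\label{th:deep}
Let $m\ge1$ and $h\ge65m$. Let $D$ be an h-convex drawing of $K_n$ of depth at least $h$ and let $\Pi$ be an $m$-perturbation of $D$. Then
\[
\crs(\Pi)+\theta\nr(\Pi)\ge H(n),\qquad\text{where}\qquad \theta=1-\frac{h-64m}{2(n-3-h)}<1 .
\]
\end{theorem}

When $h=n/2-o(n)$ and $m=o(n)$, the coefficient $3$ in (\ref{eq:salazar}) thus becomes $\frac12+o(1)$. Section \ref{sec:sharp} shows that no constant below $\frac12$ will do.

We do not obtain Archdeacon's Conjecture in full. The proof uses the drawing $D$ in an essential way and says nothing about schemes that are far from every h-convex drawing. What it shows is that any counterexample must be of that kind.

A perturbation of $D$ may well have fewer nonplanar quads than $D$, so we do not compare the two directly. We sort the 3-cycles into two classes by a parity, undo the swaps on those of one class, and imitate the swaps on those of the other by pulling edges over vertices. This is the classical operation from the algebraic theory of crossings; see Tutte \cite{tutte}. The drawing it produces need not be good, so we need the following strengthening of the Harary--Hill bound. Two edges are {\em independent\/} if they have no common end.

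\begin{theorem}[Schaefer and \v Stefankovi\v c \cite{ss}]\label{th:iocr}
In every drawing of $K_n$, good or not, at least $H(n)$ pairs of independent edges cross an odd number of times.
\end{theorem}

Drawings of small depth are handled by two further known results. A good drawing is {\em face-convex\/} if it has a face $F$ such that, for every 3-cycle, the side not containing $F$ is convex. Face-convex drawings of $K_n$ are pseudolinear \cite{levi}, and pseudolinear drawings of $K_n$ have at least $\frac{277}{729}\binom n4-O(n^3)$ crossings \cite{acfls}. Together these give the following.

\begin{theorem}[\cite{acfls,levi}]\label{th:pseudo}
For all sufficiently large $n$, every face-convex drawing of $K_n$ has at least $0.3799\,n^4/24$ crossings.
\end{theorem}

\section{Proof of Theorems \ref{th:main} and \ref{th:deep}}\label{sec:proof}

We begin by describing quads in terms of signs. Let $[b,c,d]_a$ be $1$ if $b,c,d$ occur in this cyclic order in the rotation at $a$, and $-1$ otherwise. The {\em signs\/} of an ordered quad $(a,b,c,d)$ are
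\[
x_a=[b,c,d]_a,\qquad x_b=[a,d,c]_b,\qquad x_c=[a,b,d]_c,\qquad x_d=[a,c,b]_d .
\]
Reordering the quad either keeps the signs at all four vertices or reverses all four. The well-known list of the sixteen schemes of $K_4$ (see \cite[Table 1]{salazar}) may be summarized as follows.

\begin{enumerate}[label=(F\arabic*)]
\item\label{it:types} A quad is planar if its four signs are equal, crossing if exactly two are positive, and non-realizable if an odd number are positive. In a good drawing, $ab$ crosses $cd$ if and only if $x_a=x_b\ne x_c=x_d$.
\end{enumerate}
Define $J_\Pi(a,b;c,d)=\frac14(x_a+x_b-x_c-x_d)$, and write $J_D$ when $\Pi$ is the scheme of a drawing $D$. The next fact is immediate from \ref{it:types}.
\begin{enumerate}[resume,label=(F\arabic*)]
\item\label{it:J} The number $J_\Pi(a,b;c,d)$ is an integer if and only if the quad is planar or crossing. In that case, it is odd if and only if $ab$ crosses $cd$ in a good drawing of $K_4$ with the induced scheme.
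\end{enumerate}

Now let $D$ be any good drawing of $K_n$ and let $\Pi$ be an $m$-perturbation of $D$, where $2m<n-3$. Fix a sequence of swaps that witnesses this. Among the swaps of $c$ with $d$ at $a$, count those before which $c$ immediately precedes $d$, and subtract the number of the others. Call the result $s_a(c,d)$, so that $s_a(d,c)=-s_a(c,d)$.

\begin{lemma}\label{lm:swaps}
Let $a,b,c,d$ be distinct vertices.
\begin{enumerate}[label=(\roman*)]
\item\label{it:change} In passing from $D$ to $\Pi$, the value of $[b,c,d]_a$ decreases by $2\big(s_a(b,c)+s_a(c,d)+s_a(d,b)\big)$.
\item\label{it:few} There are at most $m$ vertices $u$ with $s_a(c,u)\ne0$.
\item\label{it:thin} If $s_a(c,d)\ne0$, then $s_a(c,d)=\pm1$, and one of the two intervals strictly between $c$ and $d$ in the rotation of $D$ at $a$ has at most $2m$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c$ immediately precedes $d$ at $a$, then swapping them changes $[b,c,d]_a$ from $1$ to $-1$ for every $b$, and does not affect triples that omit $c$ or $d$. Summing over the swaps gives \ref{it:change}. Part \ref{it:few} is in the definition of an $m$-perturbation.

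Consider the interval running forward from $c$ to $d$. Except when $c$ is swapped with $d$, it changes only when one of $c,d$ is swapped with a third vertex, and then it gains or loses one vertex. This happens at most $2m$ times, and the same holds for the interval from $d$ to $c$. Just before the first swap of $c$ with $d$, one of the two intervals is empty, so it initially had at most $2m$ vertices. Just after a swap in which $c$ came first, the interval from $c$ to $d$ has $n-3>2m$ vertices, so it is not empty at the next swap of $c$ with $d$. By symmetry, the contributions to $s_a(c,d)$ alternate in sign. This proves \ref{it:thin}.
\end{proof}

The corner $a$ of the 3-cycle $acd$ is {\em turned\/} if $s_a(c,d)\ne0$. A 3-cycle is {\em odd\/} or {\em even\/} according to the parity of its number of turned corners. Our next lemma produces the drawing to which we shall apply Theorem \ref{th:iocr}.

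\begin{lemma}\label{lm:rounding}
There is a drawing $D'$ of $K_n$ with the following properties, where $o(Q)$ is the number of pairs of independent edges in the quad $Q$ that cross an odd number of times in $D'$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:allEven} If $Q$ contains no odd 3-cycle, then either $Q$ is planar in $\Pi$ and $o(Q)=0$, or $Q$ is crossing in $\Pi$ and $o(Q)=1$.
\item\label{it:allOdd} If no even 3-cycle in $Q$ has a turned corner, then $o(Q)$ is the number of crossings in $D[Q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $a,c,d$, put
\[
f(a;c,d)=\tfrac12\big(s_a(c,d)-s_c(d,a)-s_d(a,c)\big).
\]
Then $f(a;d,c)=-f(a;c,d)$, and $f(a;c,d)$ is an integer exactly when $acd$ is even. Apply Lemma \ref{lm:swaps}\ref{it:change} to the four signs of $(a,b,c,d)$ and group the twelve resulting terms by 3-cycles. This gives
\begin{equation}\label{eq:J}
J_\Pi(a,b;c,d)=J_D(a,b;c,d)-f(a;c,d)+f(b;c,d)+f(c;a,b)-f(d;a,b).
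\end{equation}

To {\em pull $cd$ over $a$\/}, take an arc from an interior point of $cd$ to $a$ that otherwise avoids $cd$ and the vertices. Reroute $cd$ along one side of this arc, around $a$, and back along the other side. This changes the parity of the number of crossings of $cd$ with each edge incident with $a$, and with no other edge.

Starting from $D$, pull $cd$ over $a$ once for each vertex $a$ and edge $cd$ for which $f(a;c,d)$ is an odd integer. Let $D'$ be the result. The parity with which $ab$ crosses $cd$ is changed only by pulling $cd$ over $a$ or $b$, and by pulling $ab$ over $c$ or $d$.

If $Q=\{a,b,c,d\}$ contains no odd 3-cycle, then the four values of $f$ in (\ref{eq:J}) are integers. Thus $J_\Pi(a,b;c,d)$ is an integer and, by \ref{it:J} for $D$, it has the parity of the number of crossings of $ab$ with $cd$ in $D'$. This holds for all three pairs of independent edges in $Q$, so \ref{it:J} for $\Pi$ gives \ref{it:allEven}. Under the hypothesis of \ref{it:allOdd}, each value of $f$ in (\ref{eq:J}) is zero or is not an integer, so none of the three parities has changed.
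\end{proof}

For each odd 3-cycle $T$, choose one turned corner $a(T)$. Write $T=acd$, with $a=a(T)$, and divide the $n-3$ vertices $b$ outside $T$ into three classes by their position in $D$:
\begin{itemize}
\item $p(T)$ counts those for which $D[a,b,c,d]$ has no crossing;
\item $q(T)$ counts those for which $ab$ crosses $cd$; and
\item $r(T)$ counts the rest.
\end{itemize}
The following estimate is the heart of the proof. It holds for every good drawing $D$.

\begin{lemma}\label{lm:count}
For $\frac12\le\theta\le1$,
\[
\crs(\Pi)+\theta\nr(\Pi)\ \ge\ H(n)+\sum_{T\text{ odd}}\Big(\frac{p(T)-q(T)}2-(1-\theta)r(T)-30m\Big).
\]
\end{lemma}

\begin{proof}
Let $w(Q)$ be $0$, $\theta$, or $1$ according as $Q$ is planar, non-realizable, or crossing in $\Pi$. For an odd 3-cycle $T$ and a quad $Q=T\cup\{b\}$, let $g(T,Q)$ be $\frac12$, $-\frac12$, or $\theta-1$ according as $b$ is counted by $p(T)$, $q(T)$, or $r(T)$. Let $g(Q)$ be the sum of $g(T,Q)$ over the odd 3-cycles $T$ in $Q$.

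A vertex $b$ outside $T$ is {\em remote\/} from $T$ if $s_v(u,b)=0$ for all distinct $u,v$ in $T$. By Lemma \ref{lm:swaps}\ref{it:few}, all but at most $6m$ of the vertices outside $T$ are remote from it. A quad is {\em regular\/} if, for every odd 3-cycle $T$ in it, the fourth vertex is remote from $T$. If there are $t$ odd 3-cycles, then at most $6mt$ quads are not regular.

\begin{claim}\label{cl:regular}
If $Q$ is regular, then $w(Q)-o(Q)\ge g(Q)$.
\end{claim}

\noindent{\bf Proof.}\ If $Q$ contains no odd 3-cycle, then both sides are zero by Lemma \ref{lm:rounding}\ref{it:allEven}. So let $T=acd$ be odd and let $Q=T\cup\{b\}$. Since $b$ is remote from $T$, the other three 3-cycles in $Q$ can have a turned corner only at $b$. Each of them is therefore odd or has no turned corner. By Lemma \ref{lm:rounding}\ref{it:allOdd}, $o(Q)$ is the number of crossings in $D[Q]$.

Suppose first that $T$ is the only odd 3-cycle in $Q$. By Lemma \ref{lm:swaps}, the signs of $Q$ in $\Pi$ differ from those in $D$ precisely at the turned corners of $T$. There is an odd number of these, so $Q$ is non-realizable in $\Pi$. Hence $w(Q)-o(Q)$ is $\theta$ if $D[Q]$ has no crossing and is $\theta-1$ otherwise. As $\theta\ge\frac12$, it is at least $g(T,Q)$.

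Suppose next that another 3-cycle $T'$ in $Q$ is odd; we may choose the labelling so that $T'=bcd$. Then $a$ is remote from $T'$, so a 3-cycle of $Q$ other than $T'$ can have a turned corner only at $a$. It follows that $Q$ has just two turned corners, namely $a$ in $T$ and $b$ in $T'$. In particular, $a(T)=a$ and $a(T')=b$, and the passage from $D$ to $\Pi$ reverses $x_a$ and $x_b$ only. By \ref{it:types}, there are three possibilities.
\begin{itemize}
\item If $D[Q]$ has no crossing, then $Q$ is crossing in $\Pi$, and $w(Q)-o(Q)=1=g(Q)$.
\item If $ab$ crosses $cd$ in $D$, then $Q$ is planar in $\Pi$, and $w(Q)-o(Q)=-1=g(Q)$.
\item Otherwise $x_a\ne x_b$, so $Q$ is still crossing in $\Pi$, and $w(Q)-o(Q)=0\ge2(\theta-1)=g(Q)$.
\end{itemize}
This proves the claim. \hfill$\square$

\bigskip
Every quad satisfies $w(Q)-o(Q)\ge-3$ and $g(Q)\le2$. Thus the inequality in Claim \ref{cl:regular} fails by at most $5$ for a quad that is not regular. Summing over all quads,
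\[
\crs(\Pi)+\theta\nr(\Pi)=\sum_Qw(Q)\ge\sum_Qo(Q)+\sum_Qg(Q)-30mt .
\]
Theorem \ref{th:iocr}, applied to $D'$, shows that $\sum_Qo(Q)\ge H(n)$. Finally, an odd 3-cycle $T$ contributes $\frac12p(T)-\frac12q(T)-(1-\theta)r(T)$ to $\sum_Qg(Q)$.
\end{proof}

We now bring in h-convexity. In an h-convex drawing, associate with the ordered quad $(a,b,c,d)$ the numbers
\[
y_a=\chi(b,d,c),\qquad y_b=\chi(a,c,d),\qquad y_c=\chi(a,d,b),\qquad y_d=\chi(a,b,c).
\]
Notice that $y_a=y_b$ if and only if $\chi(c,d,a)\ne\chi(c,d,b)$.

\begin{lemma}\label{lm:majority}
In an h-convex drawing, the sign $x_v$ at each vertex $v$ of a quad is the majority value of the three $y_u$ with $u\ne v$. Consequently, the quad is crossing if and only if exactly two of the $y_u$ are positive, and $ab$ crosses $cd$ if and only if $y_a=y_b\ne y_c=y_d$.
\end{lemma}

\begin{proof}
First consider a spherical drawing, in which $\Delta_T$ is the smaller side of $T$. Here $y_d$, $y_b$, and $y_c$ are positive precisely when the clockwise angles at $a$ from $b$ to $c$, from $c$ to $d$, and from $d$ to $b$, respectively, are less than $\pi$. These angles have sum $2\pi$ if $x_a=1$ and sum $4\pi$ if $x_a=-1$. This proves the assertion for $a$, and the other vertices follow by reordering the quad.

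It remains to see that, in any h-convex drawing, a $K_4$ and its four chosen sides can be mapped onto a spherical one by an orientation-preserving homeomorphism. If the $K_4$ has a crossing, then each 3-cycle has only one convex side, the one missing the fourth vertex, as in a small convex quadrilateral. Suppose it has no crossing. If no chosen side contains the fourth vertex, then the chosen sides are the four faces, as in a regular tetrahedron. If one does, then h-convexity forces the other three to be the faces inside it, as in a small triangle with a vertex in its interior.

The last sentence of the lemma now follows from \ref{it:types}.
\end{proof}

\begin{proofof}{Theorem \ref{th:deep}}
Since $2h\le n-2$ and $h\ge65m\ge65$, we have $2m<n-3$ and $\frac12\le\theta<1$. Let $T=acd$ be an odd 3-cycle, with $a=a(T)$, labelled so that $\chi(a,c,d)=1$. Then $y_b=1$ for every $b$ outside $T$.

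The two intervals between $c$ and $d$ in the rotation of $D$ at $a$ consist of the vertices $b$ with $x_a=1$ and of those with $x_a=-1$. At least $h$ vertices $b$ have $\chi(a,c,b)=-1$, and $d$ is not among them. Each of these has $y_b=y_d=1$, and so $x_a=1$. As $h>2m$, Lemma \ref{lm:swaps}\ref{it:thin} shows that at most $2m$ vertices have $x_a=-1$. If $ab$ crosses $cd$, then $y_c=y_d=-1$ and so $x_a=-1$. Therefore $q(T)\le2m$.

At least $h$ vertices $b$ outside $T$ have $\chi(c,d,b)=-1$, and for these $y_a=y_b$. By Lemma \ref{lm:majority}, each of them is counted by $p(T)$ or by $q(T)$. Hence $p(T)\ge h-2m$ and $r(T)\le n-3-h$.

The term for $T$ in Lemma \ref{lm:count} is thus at least
\[
\frac{h-64m}2-(1-\theta)(n-3-h),
\]
which is zero by the choice of $\theta$.
\end{proofof}

To remove the assumption on the depth, we use the fact that the vertices on one side of an edge induce a face-convex drawing. This is known from the work of Arroyo, Richter, and Sunohara \cite{ars}; we give a short proof in our notation.

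\begin{lemma}\label{lm:side}
Let $cd$ be an edge of an h-convex drawing $D$ and let $S$ consist of $c$, $d$, and all $b$ with $\chi(c,d,b)=1$. Then $D[S]$ is face-convex.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:majority}, the edge $cd$ has no crossing in $D[S]$. Let $F$ be the face of $D[S]$ on the left of $cd$ as we travel from $c$ to $d$. It suffices to show that no $\Delta_T$, with $T$ in $S$, contains $F$. If $T$ contains both $c$ and $d$, this follows from the definition of $S$.

Next, let $b,b'$ be distinct vertices of $S\setminus\{c,d\}$. We claim that $d\notin\Delta_{cbb'}$. Otherwise, convexity puts $dc$, $db$, and $db'$ in $\Delta_{cbb'}$, and h-convexity shows that $\Delta_{cdb}$ and $\Delta_{cdb'}$ are two of the three discs into which these edges divide it. These discs lie on opposite sides of $cd$, contradicting $\chi(c,d,b)=\chi(c,d,b')$. In the same way, $c\notin\Delta_{dbb'}$.

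If $\Delta_T$ contains $F$, then it contains both $c$ and $d$. By the preceding paragraphs, neither is a vertex of $T$. The edges from $c$ to $T$ then divide $\Delta_T$ into three discs, each of the form $\Delta_{cbb'}$. One of them contains $d$, which we have just shown to be impossible.
\end{proof}

\begin{proofof}{Theorem \ref{th:main}}
If $m=0$, then $\Pi$ is the scheme of $D$, so $\nr(\Pi)=0$ and Theorem \ref{th:iocr} gives the result. We may always decrease $\varepsilon$ so that $m=0$ for all $n$ below a given bound. It therefore suffices to treat the case that $n$ is large and $1\le m\le\varepsilon n$, with $\varepsilon=1/25000$.

If $D$ has depth at least $65m$, then Theorem \ref{th:deep} gives $\np(\Pi)\ge H(n)+(1-\theta)\nr(\Pi)$ for some $\theta<1$. Both assertions follow.

Otherwise, there are vertices $c,d$ such that fewer than $65m$ vertices $b$ have $\chi(c,d,b)=-1$. By Lemma \ref{lm:side}, $D$ contains a face-convex drawing on at least $(1-65\varepsilon)n$ vertices, and Theorem \ref{th:pseudo} applies to it. At most $n^2m/2$ swaps lead from $D$ to $\Pi$, and each affects fewer than $n$ quads. Therefore
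\[
\np(\Pi)\ \ge\ \big(0.3799(1-260\varepsilon)-12\varepsilon\big)\frac{n^4}{24}\ >\ 0.375\,\frac{n^4}{24}\ =\ \frac{n^4}{64}\ \ge\ H(n),
\]
and equality is impossible in this case.
\end{proofof}

\section{Two examples}\label{sec:sharp}

Our first example shows that perturbations can have many non-realizable quads. Let $D$ be any good drawing and let $1\le m\le n-2$. In each rotation, select $\lfloor(n-1)/(m+1)\rfloor$ disjoint blocks of $m+1$ consecutive vertices, and reorder all the blocks uniformly and independently at random. A block can be sorted by swapping each pair in it at most once, so the result $\Pi$ is an $m$-perturbation of $D$.

If $c$ and $d$ are in the same block at $a$, then $[b,c,d]_a$ is equally likely to be $1$ or $-1$, independently of the other rotations. By \ref{it:types}, the quad $\{a,b,c,d\}$ is then non-realizable with probability $\frac12$. There are at least $n(n-1)m/4$ such pairs $(a,\{c,d\})$. Each lies in $n-3$ quads, and a quad contains at most twelve of them. The expected value of $\nr(\Pi)$ is thus at least $mn(n-1)(n-3)/96$. For $m=\lfloor\varepsilon n\rfloor$, this is $\Omega(n^4)$.

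\bigskip
The second example shows that the coefficient in Theorem \ref{th:deep} is asymptotically best possible when $h=n/2-o(n)$ and $m=o(n)$. It starts from a standard optimal drawing, which is related by Gale duality to the cyclic polytope; see Wagner \cite{wagner}.

Let $n=2s\ge6$ and let $D$ be the spherical drawing whose $i$th vertex is in the direction of $v_i=(-1)^i(1,i,i^2)$. We have
\[
\det(v_i,v_j,v_k)=(-1)^{i+j+k}(j-i)(k-i)(k-j).
\]
For fixed $i$ and $j$, this alternates in sign as $k$ runs through the other indices. Each great circle through two vertices therefore has exactly $s-1$ vertices on either side.

For $i<j<k<\ell$, the coefficients of the linear dependence among $v_i,v_j,v_k,v_\ell$ have the signs $(-1)^i,(-1)^{j-1},(-1)^{k-2},(-1)^{\ell-3}$. The quad is crossing exactly when two of these are positive. The sequences $i\le j-1\le k-2\le\ell-3$ correspond to the multisets of size four from $\{1,\dots,2s-3\}$. Counting those with two odd and two even terms, we find that $D$ has $\binom s2\binom{s-1}2=H(n)$ crossings.

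Obtain $\Pi$ from $D$ by one swap, of $c$ and $d$ at $a$, labelled so that $\chi(a,c,d)=1$. The $n-3$ quads $\{a,b,c,d\}$ become non-realizable, and no other quad changes.

We estimate how many of these quads were crossing in $D$. One interval between $c$ and $d$ at $a$ is empty so, as in the proof of Theorem \ref{th:deep}, no $b$ has $x_a=-1$. Hence no $b$ has $y_c=y_d=-1$. Of the $2s-3$ vertices $b$, exactly $s-1$ have $y_c=1$ and exactly $s-1$ have $y_d=1$. Thus all but one have $y_c\ne y_d$. Since $y_b=1$, and $s-2$ of the vertices $b$ have $y_a=-1$, Lemma \ref{lm:majority} shows that at least $s-3$ of the quads were crossing. Therefore
\[
\crs(\Pi)+\theta\nr(\Pi)\le H(n)-\frac{n-6}2+\theta(n-3).
\]
For any fixed $\theta<\frac12$, this is less than $H(n)$ once $n$ is large.

\end{document}
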